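# Notes on Sharp Distributional Limits for the Non-linear Wave Equation and the Curvature of the Shift Vector in Quantum Foam

Claude

*Autonomous unpublished manuscript*

## Abstract

Cramer considered a shift vector made of Gaussians concentrating on three coordinate planes. After renormalisation, and on a restricted class of test functions, its wave operator tends to a combination of the Dirac measure and its second derivative. We determine the limit for arbitrary rapidly decreasing vector profiles on curved, transversally crossing walls, and on all test functions. It exists without renormalisation if and only if an explicit cubic moment is conserved on each wall.

We then remove the wall structure. On flat slices, the non-linear wave operator extends continuously to stationary shifts in $W^{1/3,3}_{\rm loc}$ with locally square-integrable curl. The exponent $1/3$ cannot be lowered.

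Finally, for any smooth lapse and spatial metric, a complete set of Riemann components extends continuously to all shifts that are locally square integrable together with their curl. These metrics may be discontinuous and unbounded, and hence outside the Geroch–Traschen class. The curl condition is necessary: if it fails, the energy density diverges to $-\infty$ along every smooth $L^2_{\rm loc}$ approximation.

**Keywords:** Distribution Algebra, Distributional Curvature, Shift Vector, Quantum Foam, Wave Equation

## 1 Introduction

Wheeler's picture of a spacetime that fluctuates at small scales [1] was given a concrete form by Cramer [2]. In his Gaussian Quantum Foam the slices are flat, the lapse equals the sequence index $k$, and each component of the shift concentrates on a coordinate plane. The central result of [2] is that the wave operator, applied to such a component, tends to $a\delta+b\delta''$. Divergences of order $k^2$ are subtracted term by term, and the test functions must be positive, even and locally concave. The coefficient $a$ is left scheme dependent, although [2] observes that its two divergent contributions cancel. Limits of the same form are given for curvature scalars.

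This leaves open which shifts have such limits, and the general theories do not settle the question. Geroch and Traschen [3] define curvature when the metric and its inverse are locally bounded and the metric has locally square-integrable first derivatives; see also LeFloch and Mardare [4]. Garfinkle's wider class [5] still requires a locally integrable connection. Colombeau algebras [6] and the geometry of Nigsch and Vickers [7] admit much rougher metrics, but the resulting curvature need not correspond to a distribution. For instance, terms in $\delta^2$ occur in the recent treatment of discontinuous metrics by Silva, Carvalho and Garcia [8]. Rougher metrics have been handled in special settings, such as spherically symmetric dust [9] and the Kerr–Schild class, where the field equations become linear [10].

The present notes give three sharp answers. Theorem 4.1 computes the wave operator of a general foam and characterises its convergence. Theorem 4.2 finds the critical Sobolev exponent of this operator. Theorem 5.2 identifies exactly which square-integrable shifts have a distributional curvature. It assumes no symmetry, no flatness of the slices and no regularity of the shift in time. For smooth lapse and spatial metric, it replaces the Geroch–Traschen condition $\beta\in L^\infty_{\rm loc}\cap H^1_{\rm loc}$ by square integrability of the shift and its curl alone. Theorem 5.3 applies this to the foam.

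Several ingredients are known. Fischer and Visser [11] computed the curvature of a smooth shift with flat slices and unit lapse. In that setting Santiago, Schuster and Visser [12] write the energy density as a divergence minus a squared vorticity. For gradient fields, the identities of Section 3.2 reduce to those behind Iwaniec's very weak Hessian [13] and the Monge–Ampère system [14]. The new step is that this structure extends to the whole Riemann tensor, on any background, once the tidal components are suitably corrected. The proof of Theorem 4.2 adapts the extension method used for Jacobians and Hessians in [15–17]. Its exponent has the same scaling origin as Onsager's exponent for the Euler equations [18].

## 2 Quantum Foam with Curved Walls

We consider metrics of the form

$$g=-N^2dt^2+h_{ij}(dx^i+\beta^i dt)(dx^j+\beta^j dt).\tag{1}$$

Repeated spatial indices $a,i,j,l,m$ are summed, while $p,q$ label walls. An error $O(k^{-n})$ in $\mathcal D'$ means that the pairing with each fixed test function is $O(k^{-n})$.

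**Definition 2.1 (Walls and Profiles).** Let $\Omega\subset\mathbb R^3$ be open, let $f_1,\dots,f_M\in C^\infty(\Omega)$, and put $\nu_p=\nabla f_p$. The sets $\Sigma_p=\{f_p=0\}$ are *walls* if, at every point, the gradients of those $f_p$ that vanish there are linearly independent. A *profile* is a smooth function $A(x,s)$ on $\Omega\times\mathbb R^r$ which, with all its derivatives, decays faster than any power of $|s|$, locally uniformly in $x$.

**Definition 2.2 (Foam).** Given walls and $\mathbb R^3$-valued profiles $U_p(x,s)$, $s\in\mathbb R$, a *foam* is the sequence of metrics (1) with

$$h_{ij}=\delta_{ij},\qquad N=k,\qquad \beta_k=k\,v_k,\qquad v_k(x)=\sum_p U_p\big(x,kf_p(x)\big).\tag{2}$$

It is *linearly polarised* if, for each $p$ and $x\in\Sigma_p$, the values of $U_p(x,\cdot)$ lie on a line through the origin. It is *normally polarised* if this line is $\mathbb R\nu_p(x)$. It is *scalar* if $U_p=\rho_p(s)\nu_p(x)$, in which case we put $c_{n,p}=\int\rho_p^n\,ds$.

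**Remark 2.1 (Gaussian Quantum Foam).** Where its cut-off functions equal one, the model of [2] is the scalar foam with $f_p=x^p$ and $\rho_p(s)=(4\pi\sigma^2)^{-1/2}e^{-s^2/4\sigma^2}$, for $p=1,2,3$. Here

$$c_1=1,\qquad c_2=\frac1{2\sigma\sqrt{2\pi}},\qquad c_3=\frac1{4\sqrt3\,\pi\sigma^2}.\tag{3}$$

For a foam, $\sqrt{|g_k|}=k$ and $g_k^{jl}=\delta^{jl}-v_k^jv_k^l$. The scalar wave operator acting on a component of the shift is therefore

$$\Box_{g_k}\beta_k^a=k\,W(v_k)^a,\qquad W(v)^a:=\Delta v^a-\partial_j\big(v^jv^l\partial_lv^a\big).\tag{4}$$

The substitution $\tau=kt$ turns $g_k$ into the metric with unit lapse and shift $v_k$. In [2], curvature is integrated against $\sqrt{|g_k|}\,dt\,d^3x$. The curvature limits considered there are thus limits of $k$ times the curvature of this unit-lapse metric.

## 3 An Algebra for Quantum Foam

This section provides two tools. The first evaluates products of concentrating sequences. The second rewrites products of an arbitrary shift with its derivatives.

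### 3.1 Multiplication, Differentiation and Moments

For a non-empty set $I$ of wall labels, write $f_I=(f_p)_{p\in I}$. For a profile $A$ with $s\in\mathbb R^I$ and a multi-index $\gamma$, put

$$[A]_I(x)=A\big(x,kf_I(x)\big),\qquad \langle A\rangle(x)=\int A(x,s)\,ds,\qquad \delta_I^{(\gamma)}=\prod_{p\in I}\delta^{(\gamma_p)}(f_p).$$

The last expression is the pull-back of $\partial^\gamma\delta$ by $f_I$, which is a submersion near its zero set.

**Definition 3.1 (Foam Algebra).** The *foam algebra* consists of finite sums of sequences $k^n[A]_I$ and $k^n\psi$, with $n\in\mathbb Z$ and $\psi\in C^\infty(\Omega)$.

It is closed under multiplication, since $[A]_I[B]_J=[AB]_{I\cup J}$. By the chain rule it is closed under differentiation of every order. It contains all the scaled Gaussian products of [2]. Limits are determined by the following form of the classical moment expansion [19].

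**Lemma 3.1 (Moment Expansion).** *For every $n\ge1$,*

$$k^{|I|}[A]_I=\sum_{|\gamma|<n}\frac{(-1)^{|\gamma|}}{\gamma!\,k^{|\gamma|}}\,\langle s^\gamma A\rangle\,\delta_I^{(\gamma)}+O(k^{-n})\quad\text{in }\mathcal D'(\Omega).\tag{5}$$

*Proof.* A test function $\phi$ supported away from $\{f_I=0\}$ contributes less than any power of $1/k$. By a partition of unity, we may thus assume that $\phi$ is supported in a chart $(r,y)$ with $r=f_I$ and $dx=J\,dr\,dy$. Put $B(r,y,s)=A\phi J$, extended by zero. Substituting $r=s/k$ gives

$$\int k^{|I|}[A]_I\,\phi\,dx=\iint B(s/k,y,s)\,dy\,ds.$$

Expand $B$ in its first argument about $0$. The term of order $\gamma$ is

$$\frac1{\gamma!\,k^{|\gamma|}}\int\partial_r^\gamma\big(\langle s^\gamma A\rangle\phi J\big)(0,y)\,dy,$$

which is the corresponding term of (5) paired with $\phi$. The Taylor remainder is at most $Ck^{-n}|s|^n\sup_r|\nabla_r^nB(r,y,s)|$. Its integral is $O(k^{-n})$ by rapid decay. ∎

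For example, if $\beta_k=k\rho(kx)$, then

$$k^{-1}\beta_k\beta_k''=k^2\langle\rho\rho''\rangle\delta-k\langle s\rho\rho''\rangle\delta'+\tfrac12\langle s^2\rho\rho''\rangle\delta''+O(k^{-1}).$$

For a Gaussian, the first term is the divergence subtracted in [2].

### 3.2 Products of the Shift with Its Derivatives

Let $b=b_i(t,x)\,dx^i$ be smooth on an open set $O\subset\mathbb R\times\mathbb R^3$, and put

$$F_{ij}=\partial_ib_j-\partial_jb_i,\qquad S_{ij}=\tfrac12(\partial_ib_j+\partial_jb_i).$$

Permuting indices as in the formula for the Christoffel symbols gives

$$2b_i\partial_jb_l=\partial_j(b_ib_l)+\partial_l(b_ib_j)-\partial_i(b_jb_l)+b_iF_{jl}+b_lF_{ij}+b_jF_{il}.\tag{6}$$

Indeed, the three derivatives on the right add up to $b_i(2\partial_jb_l-F_{jl})-b_lF_{ij}-b_jF_{il}$. This motivates the following definition.

**Definition 3.2 (Tame Expressions).** An expression $X[b]$ is *tame* if

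$$X[b]=X[0]+P_1(b)+P_2(b\otimes b)+P_3(b\otimes F).\tag{7}$$

Here $X[0]$ is smooth, and the $P_n$ are linear differential operators in $(t,x)$ with smooth coefficients independent of $b$. The orders of $P_1$ and $P_2$ are at most two, and that of $P_3$ is at most one. We write $X\equiv Y$ if $X-Y$ is tame.

Sums and smooth multiples of tame expressions are tame. For a matrix $X$, let $(X\wedge X)_{ijlm}=X_{il}X_{jm}-X_{im}X_{jl}$.

**Lemma 3.2 (Tame Products).** *A linear differential operator of order at most one with smooth coefficients, applied to $b_i\partial_jb_l$, gives a tame expression. Moreover,*

$$S\wedge S\equiv-\tfrac14F\wedge F.\tag{8}$$

*Proof.* The first statement follows from (6). For the second, let $X_{il}=\partial_ib_l$, so that $X=S+\frac12F$ and $X^T=S-\frac12F$. The parallelogram identity gives

$$X\wedge X+X^T\wedge X^T=2S\wedge S+\tfrac12F\wedge F.$$

The left side is tame, because

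$$(X\wedge X)_{ijlm}=\partial_i(b_l\partial_jb_m)-\partial_j(b_l\partial_ib_m)$$

and $(X^T\wedge X^T)_{ijlm}=(X\wedge X)_{lmij}$. ∎

## 4 The Wave Equation in Quantum Foam

### 4.1 The Limit on Curved Walls

On profiles, let a prime denote $\partial_s$ and let $\partial_l$ act at fixed $s$. Define

$$\begin{aligned}
A_p^{ja}&=U_p^j\,(U_p\cdot\nu_p)\,U_p'^{\,a},\qquad B_p^{ja}=U_p^jU_p^l\,\partial_lU_p^a,\\
Y_{pq}^{ja}&=\big(\langle U_q\rangle\cdot\nu_p\big)\big\langle U_p^jU_p'^{\,a}\big\rangle+\langle U_q^j\rangle\big\langle (U_p\cdot\nu_p)U_p'^{\,a}\big\rangle .
\end{aligned}\tag{9}$$

**Theorem 4.1 (Wave Operator of a General Foam).** *For every foam,*

$$\Box_{g_k}\beta_k^a=-k\sum_p\partial_j\big(\langle A_p^{ja}\rangle\,\delta(f_p)\big)+L^a+O(k^{-1})\quad\text{in }\mathcal D'(\Omega),\tag{10}$$

*where*

$$\begin{aligned}
L^a={}&\sum_p\Big\{\Delta\big(\langle U_p^a\rangle\delta(f_p)\big)+\partial_j\big(\langle sA_p^{ja}\rangle\delta'(f_p)-\langle B_p^{ja}\rangle\delta(f_p)\big)\Big\}\\
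&-\sum_{p\ne q}\partial_j\big(Y_{pq}^{ja}\,\delta(f_p)\delta(f_q)\big).
\end{aligned}\tag{11}$$

*The sequence $\Box_{g_k}\beta_k$ converges if and only if, for every $p$ and $a$, the vector field $|\nu_p|^{-1}\langle A_p^{ja}\rangle\partial_j$ is tangent to $\Sigma_p$ and has zero surface divergence. This holds for every linearly polarised foam, and the last sum in (11) then vanishes.*

*Proof.* By Lemma 3.1, $kv_k=\sum_p\langle U_p\rangle\delta(f_p)+O(k^{-1})$, which accounts for the Laplacian in (4). The cubic term is

$$k\,v_k^jv_k^l\partial_lv_k^a=\sum_{p,q,q'}U_q^j\,U_{q'}^l\big(k^2\,\partial_lf_p\,U_p'^{\,a}+k\,\partial_lU_p^a\big),$$

with each profile evaluated as in (2). We sort the terms by the number of distinct walls.

The terms with one wall are $k^2[A_p^{ja}]_{\{p\}}+k[B_p^{ja}]_{\{p\}}$. By (5) they equal

$$k\langle A_p^{ja}\rangle\delta(f_p)-\langle sA_p^{ja}\rangle\delta'(f_p)+\langle B_p^{ja}\rangle\delta(f_p)+O(k^{-1}).$$

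Terms with three walls are $O(k^{-1})$, as are terms with two walls and the prefactor $k$. For each ordered pair $p\neq q$ there remains

$$k^2\big[U_p^j(U_q\cdot\nu_p)U_p'^{\,a}+U_q^j(U_p\cdot\nu_p)U_p'^{\,a}+U_q^j(U_q\cdot\nu_p)U_p'^{\,a}\big]_{\{p,q\}}.$$

Since $\langle U_p'\rangle=0$, this equals $Y_{pq}^{ja}\delta(f_p)\delta(f_q)+O(k^{-1})$. This proves (10) and (11).

Convergence is now equivalent to the vanishing of the coefficient of $k$ in (10). Let $X$ be the vector field in the statement. The $p$-th term of that coefficient acts by

$$\phi\mapsto\int_{\Sigma_p}X\cdot\nabla\phi\,dS,$$

so the stated condition is sufficient. Conversely, suppose the coefficient vanishes, and take $\phi$ supported away from the other walls. Test functions $\phi=f_p\psi$ give $X\cdot\nu_p=0$, and general $\phi$ then give $\operatorname{div}_{\Sigma_p}X=0$. Both identities extend to all of $\Sigma_p$ by continuity, since the points lying on no other wall are dense in it.

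Finally, suppose $U_p(x,s)=\eta(s)e$ at a point $x\in\Sigma_p$. There $\langle A_p\rangle$ is a multiple of $\int\eta^2\eta'\,ds=0$, and $Y_{pq}$ is a multiple of $\int\eta\eta'\,ds=0$. ∎

The condition can fail. For $f=x^1$ and $U=(\rho,(\rho^2)',0)$ with $\rho\neq0$, the normal component $\langle A^{12}\rangle=-\int|(\rho^2)'|^2ds$ is non-zero.

**Corollary 4.1 (Scalar Foams).** *For a scalar foam with $|\nu_p|=1$ near each $\Sigma_p$, let $H_p=\Delta f_p$, the mean curvature of the nearby level surfaces. Then*

$$\Box_{g_k}\beta_k\longrightarrow\sum_p\Big\{\Big(c_{1,p}-\frac{c_{3,p}}3\Big)\big(\delta''(f_p)+H_p\,\delta'(f_p)\big)\nu_p+c_{1,p}\,\delta(f_p)\nabla H_p\Big\}.\tag{12}$$

*Proof.* Drop the label $p$. Near the wall, $\nu^l\partial_l\nu=\frac12\nabla|\nu|^2=0$ and $\Delta\nu=\nabla H$. Hence $B=0$ and $\langle sA^{ja}\rangle=-\frac13c_3\nu^j\nu^a$. Substitute these into (11), and use

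$$\partial_j\big(\nu^j\nu\,\delta'(f)\big)=\big(\delta''(f)+H\delta'(f)\big)\nu,\qquad \Delta\big(\nu\,\delta(f)\big)=\big(\delta''(f)+H\delta'(f)\big)\nu+\delta(f)\nabla H.\qquad∎$$

For Gaussian Quantum Foam, (3) and (12) give

$$\Box_{g_k}\beta_k^i\longrightarrow\Big(1-\frac{\sqrt3}{36\pi\sigma^2}\Big)\delta''(x^i).\tag{13}$$

The vacuum-scheme value of [2] is therefore an ordinary distributional limit, and the coefficient of $\delta$ is zero. On curved walls, (12) shows that lower-order terms appear and that their coefficients are fixed by the profile and the geometry.

### 4.2 The Critical Regularity

We next consider $W(v)$, the wave operator of a stationary shift $v$ with unit lapse, without assuming any wall structure. On $\mathbb R^3$, put

$$|v|_*^3=\iint\frac{|v(x)-v(y)|^3}{|x-y|^4}\,dx\,dy,\qquad \|v\|_{\mathcal X}=\|v\|_3+|v|_*+\|\operatorname{curl}v\|_2 .$$

The first two terms form the norm of $W^{1/3,3}$. Let $\mathcal X_{\rm loc}$ be the space defined by the seminorms $\|\chi v\|_{\mathcal X}$, $\chi\in C_c^\infty(\Omega)$. Smooth fields are dense in it, by cutting off and mollifying.

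**Theorem 4.2 (The Exponent One Third).**

(i) *$W$ has a unique continuous extension $\mathcal X_{\rm loc}\to\mathcal D'(\Omega)$.*

(ii) *For each $0<\alpha<1/3$ there are smooth gradient fields $v_k$, with a common compact support, such that $v_k\to0$ in $C^{\alpha}$ and $W(v_k)$ is unbounded in $\mathcal D'(\Omega)$. Hence (i) fails if $W^{1/3,3}$ is replaced by any $W^{\alpha,r}$ with $0<\alpha<1/3$.*

*Proof.* (i) It suffices to show, for $v,\psi\in C_c^\infty(\mathbb R^3)$ and all indices, that

$$\Big|\int\psi\,v_iv_j\partial_lv_m\,dx\Big|\le C\|\psi\|_{C^2}\|v\|_{\mathcal X}^3.\tag{14}$$

Indeed, by polarisation the associated symmetric trilinear form is then bounded, so the cubic form is Lipschitz on bounded sets. Applying this to $\chi v$, with $\chi=1$ near $\operatorname{supp}\psi$, gives the extension by density.

Let $V_\theta=\Gamma_\theta*v$, where $\Gamma_\theta$ is the heat kernel. Since $\int\nabla\Gamma_\theta=0$, Hölder's inequality gives

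$$\|\nabla V_\theta\|_3^3\le\|\nabla\Gamma_\theta\|_1^2\int|\nabla\Gamma_\theta(y)|\,\|v(\cdot-y)-v\|_3^3\,dy.$$

By scaling, $\|\nabla\Gamma_\theta\|_1^2=C/\theta$ and $\int_0^\infty\theta^{-1}|\nabla\Gamma_\theta(y)|\,d\theta=C|y|^{-4}$. As $\|\nabla V_\theta\|_3$ is non-increasing in $\theta$, it follows that

$$\int_0^\infty\|\nabla V_\theta\|_3^3\,d\theta\le C|v|_*^3,\qquad \|\nabla V_\theta\|_3\le C\theta^{-1/3}|v|_* .\tag{15}$$

Write $V=V_\theta$ and $w=\partial_nV$. The heat equation gives

$$(\partial_\theta-\Delta)\big(V_iV_j\partial_lV_m\big)=-2\sum_{n=1}^3\big(w_iw_j\,\partial_lV_m+V_j\,w_i\partial_lw_m+V_i\,w_j\partial_lw_m\big).$$

In the last two terms, apply (6) with $w$ in place of $b$. Then multiply by $\psi$ and integrate by parts, moving $\Delta$ onto $\psi$ and the derivatives of $w\otimes w$ onto $\psi V$. For $Q(\theta)=\int\psi V_iV_j\partial_lV_m\,dx$ we obtain

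$$|Q'(\theta)|\le C\|\psi\|_{C^2}\Big(\|V\|_3^2\|\nabla V\|_3+\|V\|_3\|\nabla V\|_3^2+\|\nabla V\|_3^3+\|V\|_4\|\nabla V\|_4\|\nabla\operatorname{curl}V\|_2\Big).$$

By (15) and $\|V\|_3\le\|v\|_3$, the first three terms have integral at most $C\|v\|_{\mathcal X}^3$ over $(0,1)$. For the last we use the embedding $W^{1/3,3}(\mathbb R^3)\subset L^r$, valid for $3\le r\le9/2$ [20], and Young's convolution inequality:

$$\|V_\theta\|_4\le C\|v\|_{\mathcal X},\qquad \|\nabla V_\theta\|_4\le C\theta^{-1/8}\|\nabla V_{\theta/2}\|_3,\qquad \|\nabla\operatorname{curl}V_\theta\|_2\le C\theta^{-1/2}\|\operatorname{curl}v\|_2 .$$

By (15), their product is at most $C\theta^{-23/24}\|v\|_{\mathcal X}^3$, which is integrable on $(0,1)$. Since $|Q(1)|\le C\|\psi\|_\infty\|v\|_3^3$, the bound (14) for $Q(0)$ follows.

(ii) Let $z=y^1+y^2$, $\Phi(y)=\cos y^1+\cos y^2+\cos z$ and $\Xi=\nabla\Phi$. Then

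$$|\Xi|^2=\sin^2y^1+\sin^2y^2+2\sin^2z+2\sin z\,(\sin y^1+\sin y^2),$$

and $\partial_1\Xi=-(\cos y^1+\cos z,\cos z,0)$. Over a period cell, $|\Xi|^2\cos y^1$ has mean $\frac12$ and $|\Xi|^2\cos z$ has mean $0$. Integrating by parts, the vector $\Xi^j\Xi^l\partial_l\Xi^1=\frac12\Xi^j\partial_1|\Xi|^2$ therefore has mean $(\frac14,0,0)$.

Choose $\alpha<\kappa<1/3$ and $0\ne\chi\in C_c^\infty(\Omega)$, and set

$$v_k=k^{-1-\kappa}\,\nabla\big(\chi(x)\Phi(kx)\big).$$

Uniformly in $x$, we have $k^\kappa v_k=\chi\,\Xi(kx)+O(k^{-1})$ and $k^{\kappa-1}\nabla v_k=\chi\,(\nabla\Xi)(kx)+O(k^{-1})$. Thus $\|v_k\|_{C^\alpha}=O(k^{\alpha-\kappa})$ tends to zero. Rapidly oscillating periodic functions converge weakly to their means, so

$$k^{3\kappa-1}W(v_k)^1\longrightarrow-\tfrac14\partial_1(\chi^3)\ne0 .$$

Since $3\kappa<1$, the sequence $W(v_k)$ is unbounded. The last assertion follows because, for fixed compact support, $C^{\alpha'}$ embeds in $W^{\alpha,r}$ whenever $\alpha<\alpha'$. ∎

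## 5 Singular Shifts and Their Curvature

Now let the lapse $N>0$ and the Riemannian metric $h$ be arbitrary smooth functions of $(t,x)\in O$. The shift may also depend on time. Put $b_i=h_{ij}\beta^j$, define $F$ and $S$ as in Section 3.2, raise indices with $h$, and write $|F|^2=F_{ij}F^{ij}$. Let $D$ be the connection of $h$. The unit normal and the extrinsic curvature are

$$u=\frac{\partial_t-\beta}{N},\qquad K_{ij}=\frac{D_ib_j+D_jb_i-\partial_th_{ij}}{2N}.\tag{16}$$

We use the sign for which $R(X,Y,X,Y)\geq0$ on a round sphere. The Gauss, Codazzi and Ricci equations [21] then read

$$\begin{aligned}
R_{ijlm}&=R^h_{ijlm}+(K\wedge K)_{ijlm},\\
C_{ijl}:=R(\partial_i,u,\partial_j,\partial_l)&=D_lK_{ij}-D_jK_{il},\\
E_{ij}:=R(\partial_i,u,\partial_j,u)&=N^{-1}(\partial_t-\mathcal L_\beta)K_{ij}+N^{-1}D_iD_jN+K_{il}K^l{}_j .
\end{aligned}\tag{17}$$

**Definition 5.1 (Curvature Data).** The *corrected tidal tensor* is

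$$Z_{ij}=E_{ij}+N^{-1}\beta^l(C_{ijl}+C_{jil}).\tag{18}$$

The *curvature data* $\mathcal R[b]$ consist of $R_{ijlm}$, $C_{ijl}$ and $Z_{ij}$, together with the scalars

$$G_{uu}=\tfrac12h^{il}h^{jm}R_{ijlm},\qquad \mathrm{Ric}_{uu}=h^{ij}E_{ij},\qquad \mathrm{Scal}=2G_{uu}-2\,\mathrm{Ric}_{uu}.$$

For a given smooth metric these data determine the whole Riemann tensor. The scalar $G_{uu}/8\pi$ is the Eulerian energy density.

**Theorem 5.1 (Curvature Structure).** *Up to tame expressions, the curvature data are quadratic in the curl of the shift:*

$$\begin{gathered}
R_{ijlm}\equiv-\frac{(F\wedge F)_{ijlm}}{4N^2},\qquad C_{ijl}\equiv0,\qquad Z_{ij}\equiv\frac{F_{il}F_j{}^l}{4N^2},\\
G_{uu}\equiv-\frac{|F|^2}{8N^2},\qquad \mathrm{Ric}_{uu}\equiv-\frac{|F|^2}{4N^2},\qquad \mathrm{Scal}\equiv\frac{|F|^2}{4N^2}.
\end{gathered}\tag{19}$$

*Proof.* By (16), $K-N^{-1}S$ is an affine function of the undifferentiated $b$, with smooth coefficients. Hence $K$ and its first derivatives are tame, which gives $C\equiv0$. By Lemma 3.2, first-order operators applied to $\beta^lK_{ij}$ also give tame expressions, and

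$$K\wedge K\equiv N^{-2}S\wedge S\equiv-\frac{F\wedge F}{4N^2}.$$

This proves the formula for $R_{ijlm}$. Contracting once and twice gives

$$(\operatorname{tr}K)K_{ij}-K_{il}K^l{}_j\equiv-\frac{F_{il}F_j{}^l}{4N^2},\qquad (\operatorname{tr}K)^2-|K|^2\equiv-\frac{|F|^2}{4N^2},\tag{20}$$

and hence the formula for $G_{uu}$.

For $Z$, insert $\mathcal L_\beta K_{ij}=\beta^lD_lK_{ij}+K_{lj}D_i\beta^l+K_{il}D_j\beta^l$ into (17). The correction in (18) adds $\beta^l(2D_lK_{ij}-D_jK_{il}-D_iK_{jl})$ to $NE_{ij}$, so

$$NZ_{ij}=\partial_tK_{ij}+D_iD_jN-D_i(\beta^lK_{lj})-D_j(\beta^lK_{il})+\beta^lD_lK_{ij}+NK_{il}K^l{}_j .$$

The first four terms are tame. Since $D_l\beta^l=N\operatorname{tr}K+\frac12h^{lm}\partial_th_{lm}$, the fifth satisfies

$$\beta^lD_lK_{ij}=D_l(\beta^lK_{ij})-(D_l\beta^l)K_{ij}\equiv-N(\operatorname{tr}K)K_{ij}.$$

The formula for $Z$ now follows from (20).

Finally, (16) and (20) give

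$$\begin{aligned}
\beta^lh^{ij}C_{ijl}&=D_l(\beta^l\operatorname{tr}K)-D^i(\beta^lK_{il})-(\operatorname{tr}K)D_l\beta^l+K^{il}D_ib_l\\
&\equiv-N\big((\operatorname{tr}K)^2-|K|^2\big)\equiv\frac{|F|^2}{4N}.
\end{aligned}$$

Therefore $\mathrm{Ric}_{uu}=h^{ij}Z_{ij}-2N^{-1}\beta^lh^{ij}C_{ijl}\equiv-|F|^2/4N^2$. The formula for $\mathrm{Scal}$ follows from its definition. ∎

Let $\mathcal H$ be the space of all $b\in L^2_{\rm loc}(O)$ whose distributional curl $F$ lies in $L^2_{\rm loc}(O)$. Convergence in $\mathcal H$ means convergence of both $b$ and $F$ in $L^2_{\rm loc}$. Integrals over $O$ are taken with respect to $dt\,d^3x$.

**Theorem 5.2 (The Exact Class of Shifts with Distributional Curvature).** *Fix smooth $N$ and $h$.*

(i) *The map $b\mapsto\mathcal R[b]$ has a unique continuous extension $\mathcal H\to\mathcal D'(O)$.*

(ii) *For each $\chi\in C_c^\infty(O)$ there is a constant $C$ such that every smooth $b$ satisfies*

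$$\int\chi^2\frac{|F|^2}{N^2}\le16\int\chi^2\big(G_{uu}[0]-G_{uu}[b]\big)+C\int_{\operatorname{supp}\chi}\big(|b|+|b|^2\big).\tag{21}$$

(iii) *If $b\in L^2_{\rm loc}\setminus\mathcal H$, there is $\chi\in C_c^\infty(O)$ such that $\int\chi^2G_{uu}[b_k]\to-\infty$ for every smooth sequence $b_k\to b$ in $L^2_{\rm loc}$.*

(iv) *If smooth $b_k\to b$ in $L^2_{\rm loc}$ and $G_{uu}[b_k]\ge\lambda$ for a fixed $\lambda\in L^1_{\rm loc}$, then $b\in\mathcal H$ and $G_{uu}[b]\ge\lambda$ as distributions.*

*Proof.* (i) By (19), $\mathcal R[b]-\mathcal R[0]$ is a fixed linear differential operator applied to $(b,\ b\otimes b,\ b\otimes F,\ F\otimes F)$. Each entry is a continuous map from $\mathcal H$ to $L^1_{\rm loc}$. Smooth fields are dense in $\mathcal H$, which gives uniqueness.

(ii) By (19),

$$\frac{|F|^2}{8N^2}=G_{uu}[0]-G_{uu}[b]+P_1(b)+P_2(b\otimes b)+P_3(b\otimes F).$$

Integrate against $\chi^2$ and pass to adjoints. The terms with $P_1$ and $P_2$ are bounded by $C\int_{\operatorname{supp}\chi}(|b|+|b|^2)$. Since $P_3$ has order at most one, $|P_3^*(\chi^2)|\le C|\chi|$. Its contribution is therefore at most

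$$C\int|\chi|\,|b|\,|F|\le\frac1{16}\int\chi^2\frac{|F|^2}{N^2}+C'\int_{\operatorname{supp}\chi}|b|^2 .$$

Absorbing the first term on the left proves (21).

(iii) Choose an open $O'\Subset O$ with $F\notin L^2(O')$, and take $\chi=1$ on $O'$. If a subsequence of $F_k$ were bounded in $L^2(O')$, its distributional limit $F$ would belong to $L^2(O')$. Thus the left side of (21) tends to $+\infty$, while the last term stays bounded.

(iv) By (21), $F_k$ is bounded in $L^2_{\rm loc}$. Hence $b\in\mathcal H$ and $F_k\to F$ weakly. As $b_k$ converges strongly, the tame part of $G_{uu}[b_k]$ converges to that of $G_{uu}[b]$. For a test function $\phi\ge0$, weak lower semicontinuity of $\int\phi|F|^2/N^2$ then gives

$$G_{uu}[b](\phi)\ge\limsup_k\int\phi\,G_{uu}[b_k]\ge\int\phi\lambda.\qquad∎$$

**Remark 5.1 (The Correction Is Needed).** Part (i) is false with $E$ in place of $Z$. For $N=1$ and $h_{ij}=\delta_{ij}$ one has $C_{ijl}=-\frac12\partial_iF_{jl}$. The sequence $b_k=(k^{-1/4},k^{-5/4},0)\cos kx^1$ tends to zero in $\mathcal H$, yet $E_{12}-Z_{12}=\frac12k^{1/2}\cos^2kx^1$ is unbounded in $\mathcal D'$.

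The correction does not tie the result to a chart. Under a smooth foliation-preserving change of coordinates, $N^{-1}\beta$ changes by a smooth vector field. The space $\mathcal H$ is preserved, and $Z$ changes only by smooth multiples of $C$.

**Example 5.1 (Irrotational Shifts).** Let $N=1$ and $h_{ij}=\delta_{ij}$, and let $b$ be stationary with $F=0$. Then $K_{ij}=\partial_ib_j$ and $C=0$. With $\mu=b\otimes b$, equations (6) and (17) give

$$\begin{gathered}
R_{ijlm}=\tfrac12\big(\partial_i\partial_m\mu_{jl}+\partial_j\partial_l\mu_{im}-\partial_i\partial_l\mu_{jm}-\partial_j\partial_m\mu_{il}\big),\\
Z_{ij}=E_{ij}=-\tfrac12\partial_i\partial_j\operatorname{tr}\mu,\qquad \mathrm{Scal}=\partial_i\partial_j\mu_{ij}.
\end{gathered}\tag{22}$$

By mollification and Theorem 5.2, these formulas give the curvature data of every such $b\in L^2_{\rm loc}$.

**Example 5.2 (Junctions).** Let $b$ be smooth up to either side of a moving interface $\{f(t,x)=0\}$, with non-zero spatial differential $d_xf$. The singular part of $F$ is $d_xf\wedge(b^+-b^-)\,\delta(f)$. By Theorem 5.2, the curvature exists as a distributional limit exactly when the jump is normal to the interface within each slice. For constant shifts $\lambda_\pm dx^1$ on $\pm x^1>0$, formula (22) gives $\mathrm{Scal}=(\lambda_+^2-\lambda_-^2)\,\delta'(x^1)$.

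We now return to the foam, where the quantity of interest is $k\mathcal R[v_k]$, computed with $N=1$ and $h_{ij}=\delta_{ij}$.

**Theorem 5.3 (Curvature of Quantum Foam).**

(i) *Let $N$ and $h$ be smooth, and let $b_k$ be any smooth sequence with $k(|b_k|+|b_k|^2)$ bounded in $L^1_{\rm loc}$. Then $k(\mathcal R[b_k]-\mathcal R[0])$ is bounded in $\mathcal D'$ if and only if $k|F_k|^2$ is bounded in $L^1_{\rm loc}$.*

(ii) *For a foam, $k\mathcal R[v_k]$ converges if and only if the foam is normally polarised. Otherwise $kG_{uu}$ diverges like $-k^2$, since*

$$k^{-1}G_{uu}[v_k]\longrightarrow-\frac14\sum_p\big\langle|\nu_p\times U_p'|^2\big\rangle\,\delta(f_p).\tag{23}$$

(iii) *For a scalar foam, the limit is given by (22) with $\mu=\sum_pc_{2,p}\,\nu_p\otimes\nu_p\,\delta(f_p)$.*

*Proof.* (i) Sufficiency follows from (19) and the Cauchy–Schwarz inequality. Necessity follows on multiplying (21) by $k$.

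(ii) We have $|F_k|^2=2|\operatorname{curl}v_k|^2$ and

$$\operatorname{curl}v_k=\sum_p\big(k[\nu_p\times U_p']_{\{p\}}+[\operatorname{curl}_xU_p]_{\{p\}}\big).$$

By Lemma 3.1, the sequences $v_k$, $v_k\otimes v_k$ and $v_k\otimes F_k$ are bounded in $\mathcal D'$, and

$$k^{-1}|\operatorname{curl}v_k|^2\longrightarrow\sum_p\big\langle|\nu_p\times U_p'|^2\big\rangle\delta(f_p).$$

With (19), this proves (23). The limit vanishes only if $\nu_p\times U_p'=0$ on $\Sigma_p\times\mathbb R$ for every $p$. Since $U_p$ decays in $s$, this is normal polarisation.

Conversely, assume normal polarisation. Taylor's formula in the coordinate $f_p$ gives $\nu_p\times U_p'=f_pT_p$ for a profile $T_p$. Hence $k[\nu_p\times U_p']_{\{p\}}=[sT_p]_{\{p\}}$. It follows that $v_k$, $F_k$ and their products are finite sums of terms $[A]_I$ with $I\neq\emptyset$. After multiplication by $k$, each converges by Lemma 3.1. Since $\mathcal R[0]=0$, convergence of $k\mathcal R[v_k]$ follows from (19).

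(iii) Each $\rho_p(kf_p)\nabla f_p$ is a gradient, so (22) applies to $v_k$. By Lemma 3.1, $k\,v_k\otimes v_k$ converges to the stated $\mu$. ∎

Together with Theorem 4.1, part (ii) shows that convergence of the curvature of a foam forces convergence of its wave operator. The converse fails for every linearly polarised foam that is not normally polarised.

**Remark 5.2 (The Gaussian Constants).** For Gaussian Quantum Foam, part (iii) gives $kG_{uu}\to0$ and

$$k\,\mathrm{Scal}\longrightarrow\frac1{2\sigma\sqrt{2\pi}}\sum_{i=1}^3\delta''(x^i),\qquad k\,\mathrm{Ric}_{uu}\longrightarrow-\frac1{4\sigma\sqrt{2\pi}}\sum_{i=1}^3\delta''(x^i).$$

The coefficients of $\delta$, stated to be strictly negative in [2, Section 5], are therefore zero. The constant in the scalar curvature is twice the vacuum value given there.

## 6 Conclusion

The wave-operator limit of Gaussian Quantum Foam needs neither renormalisation nor restricted test functions. It is a special case of (10), which covers arbitrary profiles on curved walls and shows exactly when a divergence remains. Without any wall structure, the same operator is continuous at one third of a derivative, given a square-integrable curl, and at no lower order. Both results concern stationary shifts on flat slices, as in [2].

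The curvature results hold for time-dependent shifts and any smooth lapse and spatial metric. A locally square-integrable shift has distributional curvature data precisely when its curl is locally square integrable, and every approximation in $\mathcal H$ gives the same answer. These results do not cover the rough lapses and spatial metrics allowed by Geroch and Traschen. For smooth $N$ and $h$ they strictly enlarge that class, and Theorem 5.2(iii) shows that no further enlargement by smooth approximation is possible within $L^2_{\rm loc}$.
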